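\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\core}{core}
\newcommand{\SchrijverP}{\textsc{Schrijver}}
\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\Agree}{\textsc{Agreeable-Set}}

\begin{document}

\title{{\bf A Simple Deterministic Fixed-Parameter Algorithm\\ for the Kneser and Schrijver Problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n \geq 2k$, the Kneser graph $K(n,k)$ is the disjointness graph of the $k$-subsets of $[n]$, and the Schrijver graph $S(n,k)$ is its restriction to the sets with no two cyclically consecutive elements. Neither graph can be properly colored with $n-2k+1$ colors. The $\KneserP$ and $\SchrijverP$ problems ask for a monochromatic edge, given oracle access to a coloring with this many colors.

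Haviv solved both problems by a randomized algorithm that runs in time $n^{O(1)} \cdot k^{O(k)}$. We give a short proof of this theorem, and the resulting algorithm is deterministic. For each color, the algorithm keeps track of the intersection of the sets seen so far in that color. Every iteration either exposes a monochromatic edge or shrinks one of these intersections. The analysis uses only the chromatic number of $S(n,k)$ and a greedy choice of an independent set in a sparse graph.
\end{abstract}

\section{Introduction}

Let $n$ and $k$ be positive integers with $n \geq 2k$. The Kneser graph $K(n,k)$ has a vertex for every $k$-subset of $[n]=\{1,\ldots,n\}$ and an edge for every pair of disjoint $k$-subsets. Using the Borsuk--Ulam theorem, Lov\'asz~\cite{Lovasz78} confirmed Kneser's conjecture that its chromatic number is $n-2k+2$. Schrijver~\cite{Schrijver78} then showed that just as many colors are needed for the {\em stable} $k$-subsets alone, those in which no two elements are consecutive modulo $n$. The subgraph that they induce is the Schrijver graph $S(n,k)$.

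These theorems give rise to two total search problems, $\KneserP$ and $\SchrijverP$. An instance is a coloring of the respective graph with $n-2k+1$ colors, and a solution is a monochromatic edge. The graphs may have exponentially many vertices, so the coloring is supplied by an oracle or by a circuit. With circuit inputs, the $\SchrijverP$ problem is $\mathsf{PPA}$-complete~\cite{Haviv22}, so one does not expect to solve it in polynomial time. Exhaustive search takes time $n^{O(k)}$.

Haviv~\cite[Theorem~1.1]{Haviv24} proved that the problems are fixed-parameter tractable with respect to $k$, by giving a randomized algorithm with running time $n^{O(1)} \cdot k^{O(k)}$. That algorithm samples vertices to detect a large color class and an element that is popular in it, discards the color and the element, and repeats. When a discarded color reappears, it returns to an earlier stage and samples again. The analysis counts stable sets, derives a Hilton--Milner-type bound for them, bounds from below the edge density of large families with no popular element, treats families with a popular element separately, and controls the sampling errors by the Chernoff--Hoeffding bound. We know of no other proof of the theorem, and of no earlier deterministic algorithm with this running time.

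\subsection{Our Contribution}

We give a short proof of Haviv's theorem in the following stronger form.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for positive integers $n$ and $k$ with $n \geq 2k$ and an oracle for a coloring of $S(n,k)$ with $n-2k+1$ colors, finds a monochromatic edge in time $n^{O(1)} \cdot k^{O(k)}$.
\end{theorem}

We add four comments on the theorem and its proof.
\begin{itemize}
  \item The only result used without proof is Schrijver's theorem on the chromatic number of $S(n,k)$. It is used in~\cite{Haviv24} as well, and it cannot be avoided, since it is precisely the statement that every instance has a solution. We need no counting of stable sets, no bounds on the sizes or edge densities of color classes, and no probability.

  \item The theorem covers the $\KneserP$ problem, by restricting the coloring to the stable sets. It also derandomizes the application in~\cite{Haviv24} to the $\Agree$ problem. Instances of that problem with $m$ items and $\ell<m$ agents reduce deterministically to colorings of $K(m,k)$ for $k=\lceil (m-\ell)/2 \rceil$ (see~\cite{MS19} and~\cite[Section~6.2]{Haviv24}), so they can be solved deterministically in time $m^{O(1)} \cdot k^{O(k)}$.

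  \item Our algorithm applies exhaustive search only to ground sets of size $O(k^3)$. The corresponding size in~\cite{Haviv24} is $O(k^4)$ for Schrijver graphs and $O(k^3)$ for Kneser graphs.

  \item The combinatorial ingredients are known. Aisenberg, Bonet, Buss, Cr\u{a}ciun, and Istrate~\cite{ABBCI} reduce Lov\'asz's theorem to small ground sets by deleting common elements of color classes, and they use the fact that every member of an intersecting family with no common element contains one of $k^2$ fixed pairs. This was adapted to stable sets in~\cite{IBC21}, and it underlies~\cite{Haviv24}, which we follow in searching small ground sets exhaustively. Kiselev and Kupavskii~\cite{KK} collect such pairs into a graph and study its independent $k$-sets, as did Sanders~\cite{Sanders04} in a related way. Our Lemma~\ref{lemma:greedy} is a greedy version of that argument; see~\cite{Haviv23} for another algorithm inspired by~\cite{KK}. What we add is to apply these ideas to the {\em queried} vertices rather than to entire color classes, and to measure progress by their intersections.
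\end{itemize}

\subsection{Proof Overview of Theorem~\ref{thm:main}}

For each color, consider the elements that belong to all the vertices seen so far in that color, and call this set its {\em core}. Remove from $[n]$ one element of every non-empty core, and let $X$ be the remaining set. If we query a vertex contained in $X$ and its color has a non-empty core, then that core shrinks. This can happen at most $k+1$ times per color.

It thus suffices to query vertices inside $X$ that cannot all receive colors with an empty core without creating a monochromatic edge. If $X$ is small, we query every vertex inside it and appeal to Schrijver's theorem. If $X$ is large, we greedily build a single vertex inside it that has a known neighbor in every color with an empty core. The set $X$ is recomputed in every iteration, so no removal is permanent. This is why we never have to learn which colors are large or which elements are popular.

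\subsection{Outline}

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:lemmas} proves one lemma for each of the two cases above. Section~\ref{sec:algo} states the algorithm and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Schrijver Graphs}

Throughout, $n$ and $k$ are positive integers with $n \geq 2k$. We write $\calV$ for the vertex set of $S(n,k)$, that is, the family of stable $k$-subsets of $[n]$. For $X \subseteq [n]$, put
\[\calV[X] = \{A \in \calV \mid A \subseteq X\}.\]
Stability always refers to the cyclic order of $[n]$. The input coloring $c: \calV \rightarrow [n-2k+1]$ is accessed by queries, each of which reveals $c(A)$ for one vertex $A$ of our choice.

\begin{theorem}[Schrijver~\cite{Schrijver78}]\label{thm:Schrijver}
The chromatic number of $S(n,k)$ is $n-2k+2$.
\end{theorem}

\subsection{Intersecting Families}

A family of $k$-subsets of $[n]$, possibly empty, is {\em intersecting} if no two of its members are disjoint. By Theorem~\ref{thm:Schrijver}, it takes at least $n-2k+2$ intersecting families to cover $\calV$.

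\begin{definition}
The {\em core} of a family $\calF$ of $k$-subsets of $[n]$ is
\[\core(\calF) = \{x \in [n] \mid x \in B \text{ for all } B \in \calF\}.\]
\end{definition}

\noindent
The core of the empty family is $[n]$, and the core of any other family has at most $k$ elements.

\section{Induced Subgraphs of Schrijver Graphs}\label{sec:lemmas}

The first lemma transfers Theorem~\ref{thm:Schrijver} to the subgraph induced by $\calV[X]$. For $t=0$, it says that this subgraph has a vertex.

\begin{lemma}\label{lemma:cover}
If $X \subseteq [n]$ and $0 \leq t \leq |X|-2k+1$, then $\calV[X]$ cannot be covered by $t$ intersecting families.
\end{lemma}

\begin{proof}
Given such a cover, add to it the intersecting family $\{A \in \calV \mid x \in A\}$ for each $x \in [n] \setminus X$. This covers $\calV$ by $t+n-|X| \leq n-2k+1$ intersecting families, contradicting Theorem~\ref{thm:Schrijver}.
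\end{proof}

The second lemma supplies the vertex to be queried when $X$ is large.

\begin{lemma}\label{lemma:greedy}
Let $X \subseteq [n]$ satisfy $|X| \geq 16k^3$, and let $\calF_1,\ldots,\calF_t$, where $0 \leq t \leq |X|$, be families of $k$-subsets of $[n]$ with empty cores. Then there is a vertex $A \in \calV[X]$ such that every $\calF_i$ has a member disjoint from $A$. It can be found deterministically in time polynomial in $n$ and $\sum_i |\calF_i|$.
\end{lemma}

\begin{proof}
For each $i \in [t]$, choose a set $B_i \in \calF_i$, and for each $x \in B_i$ choose a set $B_{i,x} \in \calF_i$ with $x \notin B_{i,x}$. These sets exist because $\core(\calF_i)=\emptyset$. Mark all the pairs $\{x,y\}$ with $x \in B_i$ and $y \in B_{i,x}$, noting that $x \neq y$. In total, at most $k^2 t$ pairs are marked. A set $A$ that contains no marked pair is disjoint from a member of every $\calF_i$: either it is disjoint from $B_i$, or it includes some $x \in B_i$ and is then disjoint from $B_{i,x}$.

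Let $G$ be the graph on $X$ in which two elements are adjacent if they form a marked pair or are consecutive modulo $n$. Any independent set of size $k$ in $G$ can serve as $A$. The graph has at most $k^2t+|X| \leq 2k^2|X|$ edges, so at most half of the elements of $X$ have degree $8k^2$ or more. The remaining elements form a set $Y$ of size at least $8k^3$. Repeatedly pick an element of $Y$, add it to $A$, and delete it and its neighbors from $Y$. Each step deletes at most $8k^2$ elements, so $k$ steps can be performed, and the $k$ picked elements are independent in $G$. All of this takes polynomial time.
\end{proof}

\section{A Fixed-Parameter Algorithm for the \texorpdfstring{$\SchrijverP$}{Schrijver} Problem}\label{sec:algo}

The algorithm is given as Algorithm~\ref{alg:main}. At any time, $\calF_i$ is the family of vertices that have been queried and found to have color $i$.

\begin{algorithm}[ht]
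\caption{Finding a monochromatic edge (Theorem~\ref{thm:main})}\label{alg:main}
\textbf{Input:} Positive integers $n,k$ with $n \geq 2k$, and an oracle for $c: \calV \rightarrow [n-2k+1]$.\\
\textbf{Output:} Two disjoint sets of $\calV$ with the same color.
\begin{algorithmic}[1]
  \State $\calF_i \leftarrow \emptyset$ for every $i \in [n-2k+1]$
  \While{all the families $\calF_i$ are intersecting}
    \State $T \leftarrow \{ i \in [n-2k+1] \mid \core(\calF_i) = \emptyset \}$
    \State $X \leftarrow [n] \setminus \{ \min \core(\calF_i) \mid i \in [n-2k+1] \setminus T \}$
    \If{$|X| < 16k^3$}
      \State $\calQ \leftarrow \calV[X]$
    \Else
      \State $\calQ \leftarrow \{A\}$, where $A$ is given by Lemma~\ref{lemma:greedy} for $X$ and $(\calF_i)_{i \in T}$
    \EndIf
    \State for every $A \in \calQ$, query $c(A)$ and add $A$ to $\calF_{c(A)}$
  \EndWhile
  \State \textbf{return} two disjoint members of a family $\calF_i$
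\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every iteration, $X$ is obtained from $[n]$ by removing at most $n-2k+1-|T|$ elements. Hence
\[|T| \leq |X|-2k+1,\]
so $t=|T|$ satisfies the hypotheses on $t$ in both lemmas. In particular, the algorithm is well defined. Whatever it returns is a monochromatic edge, so it remains to bound its running time.

Consider an iteration after which all the families are still intersecting. We claim that some $A \in \calQ$ satisfies $c(A) \notin T$. Suppose not.
\begin{itemize}
  \item If $|X|<16k^3$, then the updated families $\calF_i$ with $i \in T$ cover $\calQ=\calV[X]$, contradicting Lemma~\ref{lemma:cover}.
  \item If $|X| \geq 16k^3$, then by Lemma~\ref{lemma:greedy} the queried vertex $A$ is disjoint from a member of $\calF_{c(A)}$. This family is therefore not intersecting once $A$ is added, again a contradiction.
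\end{itemize}
So take $A \in \calQ$ whose color $i=c(A)$ is not in $T$. At the start of the iteration, the smallest element of $\core(\calF_i)$ was left out of $X$. Since $A \subseteq X$, adding $A$ to $\calF_i$ removes this element from the core.

Thus every iteration either ends the loop or shrinks a core. Cores never grow, and a core that has shrunk once has at most $k$ elements, so each of them shrinks at most $k+1$ times. The number of iterations is therefore at most $(k+1)(n-2k+1)+1 \leq (k+1)n$.

An iteration makes at most $(16k^3)^k$ queries, so at most $N=(k+1)n \cdot (16k^3)^k$ sets are ever stored. Testing whether the families are intersecting, computing their cores, and constructing $\calQ$ all take time polynomial in $N$. The total running time is $N^{O(1)} = n^{O(1)} \cdot k^{O(k)}$.
\end{proof}

\end{document}
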